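# Zero-temperature spin filtering in Zeeman-split Tomonaga-Luttinger liquids with purely repulsive interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a Zeeman-split Tomonaga-Luttinger liquid with spin-independent repulsion, a nonmagnetic barrier has been known to transmit one spin and reflect the other only in an intermediate range of temperatures. We show that this spin filter can be the stable state at zero temperature. For the Hubbard chain at any repulsion $U$, a small positive second-neighbor hopping $t'$ opens a window of fields below saturation in which the barrier becomes perfectly transparent for the majority spin and opaque for the minority spin. The ratio of the conductances then diverges as $T\to0$ while the majority conductance stays finite. We obtain the window in closed form, to first order in $t'$ and exactly in $U$. We also prove from the Bethe-ansatz equations that the filter is never stable for $t'=0$.

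---

Electron correlations in one dimension change the effect of an impurity qualitatively. In a repulsive Tomonaga-Luttinger (TL) liquid even a weak barrier cuts the wire in two as the temperature is lowered [1]. Kimura, Kuroki and Aoki [2] pointed out that a Zeeman splitting makes this renormalization spin dependent. For a dirty wire they found $\sigma_\uparrow/\sigma_\downarrow\propto T^{-(K_\uparrow-K_\downarrow)}$, and hence a spin-polarized current. That result is of second order in the impurity potential, and it holds only until localization sets in [3].

Hikihara, Furusaki and Matveev [4] went further for a single barrier by solving the Bethe-ansatz equations of the Hubbard chain numerically. In strong fields the barrier becomes almost transparent for the majority spin, but only in a range of temperatures, below which both spins are blocked. Kamide, Tsukada and Kurihara [5] did find a spin-filter phase, but only for spin-anisotropic interactions. Other proposals rely on a level tuned to resonance [6].

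Can an SU(2)-symmetric repulsion, with an untuned nonmagnetic barrier, give a finite and fully polarized current at $T=0$? In this paper we show that it can. The Hubbard chain turns out to lie on the edge of such a phase, and a second-neighbor hopping of the right sign moves it inside. We derive this in two independent ways, one for weak $U$ and finite $t'$, the other for arbitrary $U$ and small $t'$.

We consider the Hamiltonian

$$H=\sum_{k,s}[\epsilon(k)-sh]\,c^\dagger_{ks}c_{ks}+U\sum_j n_{j\uparrow}n_{j\downarrow},\qquad \epsilon(k)=-2\cos k-2t'\cos2k, \tag{1}$$

with $U>0$, $|t'|<1/4$ and $\hbar=k_B=1$. The densities $n_s=k_s/\pi$ are generic, with $0<n_\downarrow<n_\uparrow$ and $n_\uparrow+n_\downarrow<1$. At low energies this is a two-component TL liquid [7],

$$H=\frac1{2\pi}\int dx\,\big[\partial_x\phi^TV_N\,\partial_x\phi+\partial_x\theta^TV_J\,\partial_x\theta\big], \tag{2}$$

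where $\phi=(\phi_\uparrow,\phi_\downarrow)$ are the density phases and $\theta$ their duals. The two matrices follow from the ground-state energy per site $E$ in the presence of twists $\epsilon(k)\to\epsilon(k+\alpha_s)$:

$$(V_N)_{ss'}=\pi\frac{\partial^2E}{\partial k_s\partial k_{s'}},\qquad (V_J)_{ss'}=\pi\frac{\partial^2E}{\partial\alpha_s\partial\alpha_{s'}}. \tag{3}$$

All exponents are contained in the positive matrix $K$ that solves $KV_NK=V_J$ [8]. The exponent $K_s$ of Ref. [2] is $2K_{ss}$. The eigenvalues $v_\pm$ of $KV_N$ are the mode velocities, with $v_\pm^2$ the eigenvalues of $V_JV_N$, and the Cayley-Hamilton theorem gives

$$K^{-1}=\frac{V_N+v_+v_-V_J^{-1}}{v_++v_-}. \tag{4}$$

Now we add a localized, spin-independent potential at $x=0$ and follow the fixed-point analysis of Refs. [1,4,8]. The action for $\phi(x=0)$ is

$$\frac1\pi\int\frac{d\omega}{2\pi}|\omega|\left[\frac{|\phi_\uparrow-\rho\phi_\downarrow|^2}{\Delta}+\frac{|\phi_\downarrow|^2}{K_{\downarrow\downarrow}}\right],\qquad \rho=\frac{K_{\uparrow\downarrow}}{K_{\downarrow\downarrow}},\quad \Delta=\frac1{(K^{-1})_{\uparrow\uparrow}}=K_{\uparrow\uparrow}-\frac{K_{\uparrow\downarrow}^2}{K_{\downarrow\downarrow}}. \tag{5}$$

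Since $S_z$ is conserved, a general process backscatters $m_s$ electrons in each open channel and transfers $l_s$ electrons across each closed one. Its scaling dimension is

$$\begin{aligned}
&\text{both open:}&&m^TKm=\Delta m_\uparrow^2+K_{\downarrow\downarrow}(m_\downarrow+\rho m_\uparrow)^2,\\
&\text{both closed:}&&(l_\uparrow-\rho l_\downarrow)^2/\Delta+l_\downarrow^2/K_{\downarrow\downarrow},\\
&\uparrow\text{ open},\ \downarrow\text{ closed:}&&\Delta m_\uparrow^2+l_\downarrow^2/K_{\downarrow\downarrow}.
\end{aligned} \tag{6}$$

The last fixed point is the spin filter. It is stable against all these processes when

$$\Delta>1>K_{\downarrow\downarrow}. \tag{7}$$

Under (7), the only relevant processes at a weak barrier are pure down-spin backscatterings, and those at a strong barrier are pure up-spin tunnelings. In both cases the single-channel flow of Ref. [1] leads to the filter. The reversed filter is unstable, because up-spin tunneling there has dimension $1/K_{\uparrow\uparrow}<1$. The Kubo conductances of the infinite wire then behave for $T\to0$ as

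$$G_\uparrow\to\frac{e^2}{2\pi}\Delta,\qquad \frac{G_\uparrow}{G_\downarrow}\propto T^{-2(1/K_{\downarrow\downarrow}-1)}. \tag{8}$$

Noninteracting reservoirs replace the prefactor $\Delta$ by unity [9], and a finite wire length cuts off the power law.

The forward-scattering model of Ref. [2] cannot satisfy (7). It has $V_N\ge V_J$, so the operator monotonicity of the square root gives $K^{-1}=V_J^{-1/2}(V_J^{1/2}V_NV_J^{1/2})^{1/2}V_J^{-1/2}\ge1$, and hence $\Delta\le1$.

We first examine (7) for weak $U$. Let $v_s=\epsilon'(k_s)$. To first order only $(V_N)_{\uparrow\downarrow}=U/\pi$ is generated, so that $K_{\uparrow\downarrow}=-U/[\pi(v_\uparrow+v_\downarrow)]$. To second order the diagonal part of $KV_NK=V_J$ reads

$$2v_s(K_{ss}-1)+\frac{2U}{\pi}K_{\uparrow\downarrow}+v_{\bar s}K_{\uparrow\downarrow}^2=(V_J-V_N)_{ss}=4\pi\frac{\partial^2E}{\partial k_R\partial k_L},$$

where $k_{R,L}=\alpha_s\pm k_s$ are the Fermi points of spin $s$, and $\bar s$ is the opposite spin. The kinetic and Hartree energies have no such mixed derivative. The second-order energy is

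$$-\frac{U^2}{(2\pi)^3}\int_{k_L}^{k_R}\!dp\int_{k_R}^{k_L+2\pi}\!dp'\int dq\,\frac{f_{\bar s}(q)[1-f_{\bar s}(q+p-p')]}{\epsilon(p')-\epsilon(p)+\epsilon(q+p-p')-\epsilon(q)}, \tag{9}$$

with $f_s$ the Fermi function. It depends on $k_{R,L}$ only through the limits of integration. The mixed derivative therefore picks out the two corners where $p$ and $p'$ lie at opposite Fermi points. This gives $(V_J-V_N)_{ss}=-U^2\chi_{\bar s}(2k_s)/\pi$, where

$$\chi_s(q)=\int\frac{dp}{\pi}\,\frac{f_s(p)[1-f_s(p+q)]}{\epsilon(p+q)-\epsilon(p)}$$

is the static Lindhard function. Thus, to order $U^2$ and for any polarization,

$$\Delta=1+\frac{U^2}{2\pi^2v_\uparrow}\left[\frac{v_\downarrow}{(v_\uparrow+v_\downarrow)^2}-\pi\chi_\downarrow(2k_\uparrow)\right], \tag{10}$$

$$K_{\downarrow\downarrow}=1+\frac{U^2}{2\pi^2v_\downarrow}\left[\frac{v_\uparrow+2v_\downarrow}{(v_\uparrow+v_\downarrow)^2}-\pi\chi_\uparrow(2k_\downarrow)\right]. \tag{11}$$

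From here on we write $k=k_\uparrow$, $n=n_\uparrow$, $v=v_\uparrow$, $S=\sin k$ and $c=\cos k$. For small $k_\downarrow$ we have $v_\downarrow\simeq\epsilon''(0)k_\downarrow$ and

$$\pi\chi_\downarrow(2k)\simeq\frac{2k_\downarrow}{\epsilon(2k)-\epsilon(0)},\qquad \pi\chi_\uparrow(2k_\downarrow)=\int_{k-k_\downarrow}^{k+k_\downarrow}\!\frac{dp}{\epsilon(p+k_\downarrow)-\epsilon(p-k_\downarrow)}\simeq\frac1v+\frac{k_\downarrow^2(v'^2-vv'')}{3v^3},$$

where primes denote derivatives with respect to $k$. Hence $\Delta>1$ when $\epsilon''(0)[\epsilon(2k)-\epsilon(0)]>2v^2$. For parabolic and cosine bands the two sides are exactly equal. For the band (1) we obtain

$$\Delta-1\simeq\frac{4U^2t'(1-c)^2}{\pi^2v^3(1+4t'c^2)}\,k_\downarrow, \tag{12}$$

$$1-K_{\downarrow\downarrow}\simeq\frac{U^2\,[\epsilon''(0)^2+(v'^2-vv'')/3]}{2\pi^2\epsilon''(0)\,v^3}\,k_\downarrow. \tag{13}$$

The second expression is positive, since $v'^2-vv''=4[1+16t'^2+4t'c(3-c^2)]\ge4(1-4|t'|)^2$. So for every $0<t'<1/4$ and every $n$ there is an interval of small $n_\downarrow$ in which (7) holds at weak coupling.

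To go beyond weak coupling we first need the integrable chain, $t'=0$. Let $u=U/4$, and let $a$ denote convolution with $a(x)=u/[\pi(x^2+u^2)]$. Let $P_A$ be the restriction to $[-A,A]$, and $\bar P_A=1-P_A$. The dressed-charge solution of Frahm and Korepin [10], with the charge rapidity replaced by its sine, states that

$$m^TKm=y(B)^2+g(A)^2,\qquad y=m_\uparrow+aP_Ag,\qquad g=m_\downarrow-m_\uparrow+aP_By-a^2P_Ag. \tag{14}$$

Here $y$ and $g$ are even functions on the real line, and the Fermi rapidities $0<A<\infty$ and $B>0$ are fixed by the densities.

By the equation for $y$, the equation for $g$ can be written as

$$g(\lambda)=m_\downarrow-\tfrac12[\eta(\lambda)+\eta(-\lambda)],\qquad \eta(\lambda)=2\int_B^\infty a(x+\lambda)\,y(x)\,dx.$$

Integrating $2yy'$ over $x>B$ and $2gg'$ over $[0,A]$ gives

$$y(B)^2=m_\uparrow^2-\int_0^Ag\,[\eta'(\lambda)+\eta'(-\lambda)]\,d\lambda,\qquad g(A)^2=g(0)^2-\int_0^Ag\,[\eta'(\lambda)-\eta'(-\lambda)]\,d\lambda.$$

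Their sum is the identity

$$m^TKm=m_\uparrow^2+g(0)^2-2\int_0^Ag(\lambda)\,\eta'(\lambda)\,d\lambda. \tag{15}$$

To find the signs of $y$ and $g$ we pass to positive kernels, a device familiar from Ref. [11]. Put $r=a/(1+a^2)$ and $R=ar$, so that $r(x)=1/[4u\cosh(\pi x/2u)]$. Both kernels are positive, decrease with $|x|$ and have integral $1/2$, and $r(1-R)^{-1}=a$. Equation (14) becomes

$$y=\tfrac12(m_\uparrow+m_\downarrow)+RP_By-r\bar P_Ag,\qquad g=\tfrac12(m_\downarrow-m_\uparrow)+rP_By+R\bar P_Ag. \tag{16}$$

Define $\mathcal S=r(1-P_BR)^{-1}$ and $\mathcal M=R-\mathcal SP_Br$. The Neumann series shows that, as kernels, $0<\mathcal S\le a$ and $0\le\mathcal M\le R$. Eliminating $y$ gives

$$(1-\mathcal M\bar P_A)\,g=\tfrac12m_\downarrow(1+\mathcal SP_B1)-\tfrac12m_\uparrow(1-\mathcal SP_B1), \tag{17}$$

with $0<\mathcal SP_B1<1$. For $m=(0,1)$ it follows that $g>0$, and then $y>0$ by (14). For $m=(1,0)$ it follows that $g<0$, and then $y>0$ by (16).

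The derivatives $y'$ and $g'$ are odd. On the half-line they are acted on by the kernels $r_o(x,x')=r(x-x')-r(x+x')$ and so on, which are again positive and obey the same algebra. Differentiating (16) and eliminating $y'$ therefore gives

$$(1-\mathcal M_o\bar P_A)\,g'=-y(B)\,\mathcal S_o\delta_B+g(A)\,\mathcal M_o\delta_A, \tag{18}$$

with $\mathcal S_o>0$ and $0\le\mathcal M_o\le R_o$. Thus $g$ decreases strictly on $\lambda>0$ whenever $y(B)>0\ge g(A)$. Note also that $y>0$ implies $\eta>0$, $\eta'<0$ and $\eta(-\lambda)\ge\eta(\lambda)$ for $\lambda\ge0$.

Take first $m=(0,1)$. Then $0<g\le1-\eta$ on $[0,A]$, with equality at $\lambda=0$, so (15) gives $K_{\downarrow\downarrow}\le[1-\eta(A)]^2<1$.

Take next $m=(1,\tau)$ with $\tau\ge0$. Then $y>0$, and $g$ increases with $\tau$ at every point. Let $\tau_0$ and $\tau_A$ be the positive values at which $g(0)$ and $g(A)$ vanish. At $\tau_A$ the function $g$ is decreasing, so $g(0)>0$ and $\tau_0<\tau_A$. At $\tau_0$ we therefore have $g(A)<0$, so $g$ decreases from $g(0)=0$ and is negative on $(0,A]$. Equation (15) then gives $m^TKm<1$. Since $\Delta=\min_\tau m^TKm$ by (6), we have proved

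$$K_{\downarrow\downarrow}<1,\qquad\Delta<1\qquad(t'=0) \tag{19}$$

for all couplings and densities. The instability of the filter found numerically in Ref. [4] thus holds throughout the integrable model.

The second inequality fails to be an equality only by a small margin near saturation, where $A\to0$ and $B\to S$. Define

$$W=\int_{-k}^k\frac{dq}{2\pi}\frac1{\sin^2q+u^2}.$$

The density of spin rapidities at the origin tends to $uW/\pi$, so $n_\downarrow\simeq2AuW/\pi$. For $m=(0,1)$ we have $y=O(A)$ and $g\simeq1-4A\int_S^\infty a(x)^2dx$. For $m=(1,\tau)$ we have $g=g(0)+O(A^2)$ and $\eta'\simeq-2a(S)$ on $[0,A]$. Then (15) becomes $1+g(0)^2+4Aa(S)g(0)$, whose minimum is $1-4A^2a(S)^2$. To leading order in $n_\downarrow$,

$$K_{\downarrow\downarrow}=1-\kappa n_\downarrow,\qquad \kappa=\frac{4u}{\pi W}\int_S^\infty\frac{dx}{(x^2+u^2)^2},\qquad \Delta=1-\frac{n_\downarrow^2}{W^2(S^2+u^2)^2}. \tag{20}$$

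There is no term linear in $n_\downarrow$ in $\Delta$. Any such term produced by $t'$ will therefore decide the stability of the filter.

We can express that term through the energy $\Omega(k,\alpha,p)$ needed to add one down spin, with momentum $p$, to the up-spin sea $[\alpha-k,\alpha+k]$. Near saturation the down spins form a dilute Fermi gas of such polarons, as at any commensurate-incommensurate transition [12]. Thus $E=E_0+n_\downarrow\Omega(k,\alpha_\uparrow,\alpha_\downarrow)+O(n_\downarrow^2)$, and $\det V_N=O(n_\downarrow)$ because the compressibility of that gas diverges.

Let subscripts on $\Omega$ denote derivatives at $\alpha=p=0$, and put $\beta=\Omega_k/v$. From (3),

$$V_N=\begin{pmatrix}v+k_\downarrow\Omega_{kk}&\beta v+O(k_\downarrow)\\ \beta v+O(k_\downarrow)&\beta^2v+O(k_\downarrow)\end{pmatrix},\qquad V_J=\begin{pmatrix}v+k_\downarrow\Omega_{\alpha\alpha}&k_\downarrow\Omega_{\alpha p}\\k_\downarrow\Omega_{\alpha p}&k_\downarrow\Omega_{pp}\end{pmatrix},$$

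up to $O(k_\downarrow^2)$. Hence $v_-=O(k_\downarrow)$, and the trace of $V_JV_N$ gives

$$v_+=v+\tfrac12k_\downarrow(\Omega_{kk}+\Omega_{\alpha\alpha}+2\beta\Omega_{\alpha p}+\beta^2\Omega_{pp}).$$

In (4) we then have $(K^{-1})_{\uparrow\uparrow}\simeq(v+k_\downarrow\Omega_{kk}+v_-)/(v_++v_-)$. The velocity $v_-$ drops out at first order, leaving

$$\Delta=1+\frac{k_\downarrow}{2v}\Gamma+O(k_\downarrow^2),\qquad \Gamma=\Omega_{\alpha\alpha}+2\beta\Omega_{\alpha p}+\beta^2\Omega_{pp}-\Omega_{kk}. \tag{21}$$

Now we calculate $\Gamma$ to first order in $t'$ at arbitrary $U$. For $t'=0$, the eigenfunction with $N$ up spins at $x_1,\dots,x_N$ and one down spin at $x_0$, on a ring of $L$ sites, is a determinant of order $N+1$ [13]:

$$\Psi=\det[\psi(x_1),\dots,\psi(x_N),z^{x_0}],\qquad \psi_j(x)=[\xi_j-iu\,\mathrm{sgn}(x-x_0)]\,z_j^x. \tag{22}$$

Each entry in the bracket is a row with index $j$. Here $z_j=e^{iq_j}$, $\xi_j=\sin q_j-\Lambda$ and $z_j^L=e^{i\vartheta(q_j)}$, with $\vartheta=2\,\mathrm{arccot}(\xi/u)\in(0,2\pi)$. The roots $q_j$ fill the interval between $k_{L,R}=\alpha\mp k$, and the spin rapidity $\Lambda$ vanishes in the ground state.

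For $L\to\infty$, the sum $\sum_jf(q_j)$ exceeds its value in the up-spin sea by

$$[f]=f(k_L)+\int_{k_L}^{k_R}\frac{dq}{2\pi}f'(q)\,\vartheta(q). \tag{23}$$

Write the second-neighbor hopping as $-t'(T_2+T_2^\dagger)$, where $T_2$ is the sum over electrons of a shift by two sites. For normalized $\Psi$, first-order perturbation theory gives

$$p=[q],\qquad\Omega=[\epsilon]-2t'X,\qquad X=\mathrm{Re}\,Z,\qquad Z=\langle\Psi|T_2|\Psi\rangle-\sum_jz_j^2. \tag{24}$$

Let $\partial_R$ and $\partial_L$ be the derivatives with respect to $k_R$ and $k_L$ at fixed $\Lambda$. From (23), $\partial_R\partial_L[f]=0$ and $\partial_{R,L}[f]=b_{R,L}f'(k_{R,L})$, where $b_R=\vartheta(k_R)/2\pi$ and $b_L=1-\vartheta(k_L)/2\pi$. In the ground state $b_R=b_L\equiv b$.

If $\beta$ were equal to $2b$, the chain rule would turn (21) into $\Gamma=4\partial_R\partial_L\Omega=-8t'\partial_R\partial_LX$. The actual value is $\beta=2b-2t'(\partial_R-\partial_L)X/v$, so we also need $\partial\Gamma/\partial\beta=2(\Omega_{\alpha p}+2b\Omega_{pp})$ at $t'=0$. To find it we differentiate the relation $\Omega_\alpha+(b_R+b_L)\Omega_p=v(b_R-b_L)$ with respect to $p$. We use $\partial_\Lambda p=2uW$ and $\partial_\Lambda b_R=-\partial_\Lambda b_L=2u\gamma$, with $\gamma=1/[2\pi(S^2+u^2)]$. The result is $\partial\Gamma/\partial\beta=4v\gamma/W$, and therefore

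$$\Gamma=-8t'\,\mathcal DX,\qquad\mathcal D=\partial_R\partial_L+\frac\gamma W(\partial_R-\partial_L). \tag{25}$$

It remains to evaluate $X$. Set $x_0=0$, so that the last row of (22) is $1$. Shifting an electron multiplies its row by $z^2$, and these contributions add up to $\sum_jz_j^2\,\Psi$. The rest of $T_2\Psi$ comes from changes of the sign functions. After determinants with parallel rows are dropped, four terms remain:

- (i) An up spin at $x=-1$ has its row replaced by $-2iuz$.
- (ii) An up spin at $x=0$ has its row replaced by $-2iuz^2$. Half of this comes from each electron on that site.
- (iii) An up spin at $x=1$ has its row replaced by $2iuz$, and the last row becomes $z^2$.
- (iv) Up spins at both $x=0$ and $x=1$ have their rows replaced by $iu$ and $2iuz$, and the last row becomes $z^2$.

To take overlaps we need the Gram matrix. Summing a geometric series with the quantization condition for $z_j^L$ gives

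$$\sum_x\bar\psi_j(x)\psi_l(x)=\frac{\delta_{jl}}{w_j}-u(\cos q_j+\cos q_l)-u^2,\qquad \frac1{w_j}=L(\xi_j^2+u^2)+2u\cos q_j. \tag{26}$$

Define $\langle f\rangle=\sum_jw_jf_j$, which tends to $\int_{k_L}^{k_R}dq\,f/[2\pi(\xi^2+u^2)]$. We extend the earlier definition by $W=\langle1\rangle$.

Suppose that some rows are fixed, $f_a$ in the conjugated bra and $g_a$ in the ket, and that the other positions are summed over. By the Cauchy-Binet formula the overlap is, up to a sign, the determinant of (26) bordered by the $f_a$ and $g_a$. If both sets contain the row $1$, row and column operations remove all of (26) except its first term. The overlap is then $M(f;g)=\det\langle f_ag_b\rangle$ times a common factor $\prod_jw_j^{-1}$. In particular, the norm is $W$ times this factor.

Only in term (iii) does the ket lack the row $1$. There $-u\cos q_j$ survives in (26) and adds $M(-u\cos q,f;1,g)$. This extra piece combines with term (iv) into

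$$-2u^2M\big(\xi+i\cos q,\ (\xi+iu)\bar z,\ 1;\ 1,z,z^2\big).$$

Row operations reduce its first two rows to $i\bar z$ and $i\bar z^2/2$. Altogether,

$$\begin{aligned}WZ={}&-2iuM\big((\xi-iu)z,1;z,1\big)-2iuM(\xi,1;z^2,1)\\&+2iuM\big((\xi+iu)\bar z,1;z,z^2\big)+u^2M(1,\bar z,\bar z^2;1,z,z^2).\end{aligned} \tag{27}$$

The first three terms sum to

$$\tfrac12\sum_{j,l}w_jw_l\big[-4iu(\xi_j-\xi_l)(z_j^2-z_l^2)-4u^2(z_j-z_l)^2\big],$$

and the last is $4u^2$ times the Gram determinant of $1,\cos q,\sin q$. Let $C(f,g)=\langle fg\rangle-\langle f\rangle\langle g\rangle/W$, and let the indices 1 and 2 stand for $\cos q$ and $\sin q$. Then

$$X=4u\,C(\sin q,\sin2q)+4u^2\big(C_{22}-C_{11}+C_{11}C_{22}-C_{12}^2\big). \tag{28}$$

With $\tilde f=f-\langle f\rangle/W$, differentiation at the ground state gives

$$\partial_{R,L}C(f,g)=\pm\gamma\tilde f(\pm k)\tilde g(\pm k),\qquad \mathcal DC(f,g)=\frac{\gamma^2}W[\tilde f(k)+\tilde f(-k)][\tilde g(k)+\tilde g(-k)]. \tag{29}$$

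So $\mathcal DC$ vanishes if either argument is odd. The remaining terms involve

$$d=\frac{\langle\cos q\rangle}{W}-\cos k=\frac{\arctan(S/u)}{\pi uW}-\cos k,$$

which is strictly positive because $\cos q>\cos k$ inside the Fermi sea. We find

$$\mathcal DC_{11}=\frac{4\gamma^2d^2}W,\qquad\mathcal D(C_{11}C_{22})=C_{22}\,\mathcal DC_{11}-2\gamma^2d^2S^2,\qquad\mathcal D(C_{12}^2)=2\gamma^2d^2S^2.$$

Inserting these and $C_{22}=n-u^2W$ into (25), we obtain

$$\Gamma=128\,t'\,\frac{u^2\gamma^2d^2}W\big[1-n+W(S^2+u^2)\big]+O(t'^2). \tag{30}$$

Combining (20), (21) and (30), for small $t'$ and $n_\downarrow$ of order $t'$,

$$\Delta-1=\frac{n_\downarrow(n^*-n_\downarrow)}{W^2(S^2+u^2)^2},\qquad1-K_{\downarrow\downarrow}=\kappa n_\downarrow, \tag{31}$$

$$n^*=\frac{8u^2Wd^2}{\pi S}\big[1-n+W(S^2+u^2)\big]\,t'. \tag{32}$$

Equations (31) and (32) are our main result. The coefficient of $t'$ in (32) is strictly positive for every $U>0$ and every $0<n<1$. A small positive $t'$ therefore makes the spin filter stable for $0<n_\downarrow<n^*$, that is, in a window of fields below saturation. In this window the ratio $G_\uparrow/G_\downarrow$ diverges as $T^{-2\kappa n_\downarrow}$ down to $T=0$, while $G_\uparrow$ remains finite. For negative $t'$ the window is absent. As an example, $U=4$ and $n=1/2$ give $n^*=(1+2^{-1/2})t'/\pi$ and $\Delta-1=2n_\downarrow(n^*-n_\downarrow)$.

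The two calculations check each other. For $u\to0$ we have $W\to1/2u$ and $d\to1-c$. Equation (30) then becomes $\Gamma=2t'U^2(1-c)^2/\pi^2S^2$, which reproduces (12) to first order in $t'$. Likewise $\kappa\to U^2/6\pi S^3$, which reproduces (13) at $t'=0$.

The origin of the effect can be read from (10). Up spins do not interact directly, but they do so through the down-spin density, as in the Kohn-Luttinger mechanism [14]. Long-wavelength fluctuations of that density act as an attraction and heal the barrier. Fluctuations at $2k_\uparrow$ work in the opposite direction. In the integrable chain the two cancel at first order in $n_\downarrow$, and the band shape tips the balance. The quantity $\Gamma$ plays the role of the two-phonon backscattering amplitude of a mobile impurity, which is known to vanish at integrable points and to change sign across them [15,16]. Equation (21) shows that its sign also determines whether a static barrier transmits.

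Finally we comment on the range of validity. Equation (19) is a mathematical consequence of the Bethe-ansatz equations. Equations (10)–(13) and (31) are systematic expansions within the TL description, and (31) takes the TL parameters to vary smoothly with $t'$. The phonon-mediated $1/x^3$ force between polarons [16] is of order $t'^2$. It adds a term of order $t'^2n_\downarrow\ln n_\downarrow$ to $K_{\downarrow\downarrow}$, which is negligible for $t'\to0$ at fixed $n_\downarrow/t'$, the limit in which (31) is meant.

The exponents are small in both controlled regimes, so the asymptotic law (8) sets in slowly. We have established the existence of the phase, but not the size of its exponents when $U$ and $t'$ are both large. The result also concerns an isolated barrier. With $K_{ss}$ close to unity, a finite density of impurities still localizes both spins [3].

Because the inequalities (7) are strict, the phase survives sufficiently weak changes of the Hamiltonian that preserve its symmetries. A direct repulsion between parallel spins, however, lowers $\Delta$ at first order. Spin-imbalanced fermionic atoms in a zigzag optical lattice, where the interaction is on-site and $t'$ can be adjusted, are therefore a more natural setting for the effect than semiconductor wires.
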